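\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16.0cm,textheight=22.0cm,centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hH}{\widehat{\mathcal H}}

\begin{document}
\title[Linearized $k$-Hessian equations]{Discontinuous solutions of linearized $k$-Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J70; Secondary 35J60, 35B65, 32W50.}
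\keywords{Linearized $k$-Hessian equation, complex Hessian equation, H\"older estimate, Harnack inequality, discontinuous solution.}

\begin{abstract}
We show that the Caffarelli-Guti\'errez H\"older estimate for the linearized Monge-Amp\`ere equation does not extend to Hessian equations.
When $(n-k-1)(k-4)^{2}>8(n-2)$ and $k\geq2$, we construct a $k$-admissible function on a ball in $\mathbb R^{n}$ whose $k$-Hessian lies between two positive constants and whose linearized equation has a bounded discontinuous weak solution.
This covers all $7\leq k\leq n-2$ if $n\geq57$.
The potential is smooth away from one point, its sections shrink to that point, and it can be taken in $W^{2,p}$ for any given $p<\infty$.
Smooth approximations rule out every a priori modulus of continuity.
For the complex $k$-Hessian equation we rule out such a modulus on every compact K\"ahler manifold and for all $3\leq k\leq n-1$, in contrast with the recent H\"older estimates for $k=n$.
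\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of solutions to the linearized $k$-Hessian equation
\begin{equation}\label{eqn1.1}
L_{u}w:=\sum_{i,j=1}^{n}\sigma_{k}^{ij}(D^{2}u)\,w_{ij}=0
\end{equation}
in a domain of $\mathbb R^{n}$, where $2\leq k\leq n$.
Here $\sigma_{k}(H)$ is the sum of the principal $k\times k$ minors of a matrix $H$, and $\sigma_{k}^{ij}=\partial\sigma_{k}/\partial H_{ij}$.
The potential $u$ is $k$-admissible in the sense of Caffarelli-Nirenberg-Spruck \cite{CNS}, that is, $\sigma_{j}(D^{2}u)>0$ for $1\leq j\leq k$.
The coefficient matrix in \eqref{eqn1.1} is then positive definite and divergence free. We assume that
\begin{equation}\label{eqn1.2}
0<\lambda\leq\sigma_{k}(D^{2}u)\leq\Lambda<\infty .
\end{equation}
This condition does not bound the ellipticity ratio of $L_{u}$.

For $k=n$, Caffarelli-Guti\'errez \cite{CG} proved under \eqref{eqn1.2} a Harnack inequality on the sections of $u$, with a constant independent of the height of the section.
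It follows that solutions of \eqref{eqn1.1} are H\"older continuous inside every compactly contained section.
This estimate is a basic tool for fourth order equations, as in Trudinger-Wang \cite{TW} and Donaldson \cite{Don}.

It is natural to ask whether the same theory holds for $k<n$.
Wang-Zhou \cite{WZ} studied this problem for real and complex Hessian equations. They proved Sobolev inequalities for the linearized operators, and a Harnack inequality under an additional integrability condition on the coefficients.
Some substitute for strict convexity has to be allowed, in view of the singular solutions of Pogorelov \cite{Pog} and Urbas \cite{Urbas}.
For the nonlinear equation, a compactly contained sublevel set of $u$ serves this purpose (see Chou-Wang \cite{CW}).

We answer the question in the negative, even for potentials with compact sections and an arbitrarily weak point singularity. Our condition on $k$ and $n$ is
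\begin{equation}\label{eqn1.3}
(n-k-1)(k-4)^{2}>8(n-2).
\end{equation}
For $2\leq k\leq n$ it implies $7\leq k\leq n-2$, and it holds in this whole range when $n\geq57$. The lowest dimension in which it holds is $n=14$, with $k=9,10,11$.

\begin{theorem}\label{thm1.1}
Let $2\leq k\leq n$ satisfy \eqref{eqn1.3}, and let $0<\varepsilon<1$.
There are functions $u,w\in C^{\infty}(\overline B_{1}\setminus\{0\})$ and positive constants $\lambda,\Lambda,C$ with the following properties.
\begin{enumerate}
\item[(i)] The function $u$ extends to a $C^{1}$ function on $\overline B_{1}$. Away from the origin it is $k$-admissible, satisfies \eqref{eqn1.2}, and
\[
C^{-1}|X|^{2+\varepsilon}\leq u(X)\leq C|X|^{2},\qquad \|D^{2}u(X)\|\leq C|X|^{-\varepsilon}.
\]
\item[(ii)] We have $0\leq w\leq1$, $w\in W^{1,2}(B_{1})$, and, with $a=(\sigma_{k}^{ij}(D^{2}u))$,
\[
\int_{B_{1}}a\nabla w\cdot\nabla w<\infty,\qquad
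\int_{B_{1}}a\nabla w\cdot\nabla\phi=0\quad\text{for all }\phi\in C_{c}^{\infty}(B_{1}).
\]
\item[(iii)] The function $w$ has no limit at the origin.
\end{enumerate}
\end{theorem}

By (i), the sections $\{u<h\}$ shrink to the origin as $h\downarrow0$, and $u\in W^{2,p}(B_{1})$ for $p<n/\varepsilon$.
For small $\varepsilon$, the theory of Trudinger \cite{Trud} therefore gives a Harnack inequality on each fixed ball.
What fails is uniformity across scales, and no other choice of sections can restore it.
Indeed, let $\Omega_{1}\supset\Omega_{2}\supset\cdots$ be any neighborhoods of the origin. If $\sup_{\Omega_{j+1}}v\leq C\inf_{\Omega_{j+1}}v$ held for all nonnegative solutions $v$ in $\Omega_{j}$, with $C$ independent of $j$, then the oscillation of $w$ on $\Omega_{j}$ would tend to zero.

The failure is also visible on smooth functions.

\begin{theorem}\label{thm1.2}
In Theorem \ref{thm1.1} one can choose $u$ and the constants so that the following holds. There are $k$-admissible functions $u_{j}\in C^{\infty}(\mathbb R^{n})$ satisfying \eqref{eqn1.2} on $\mathbb R^{n}$, with
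\[
u_{j}=\tfrac12|X|^{2}-1\ \text{ outside }B_{2},\qquad
\|D^{2}u_{j}\|\leq C|X|^{-\varepsilon}\ \text{ in }B_{1},
\]
and $u_{j}\to u$ uniformly on $\overline B_{1}$. There are also solutions $w_{j}\in C^{\infty}(\overline B_{1})$ of $L_{u_{j}}w_{j}=0$ with $0\leq w_{j}\leq1$, and the sequence $(w_{j})$ is not equicontinuous at the origin.
\end{theorem}

We next consider a compact K\"ahler manifold $(M,\omega)$ of complex dimension $n$.
A smooth function $\varphi$ is $k$-admissible if $\omega_{\varphi}=\omega+dd^{c}\varphi$ satisfies $\omega_{\varphi}^{j}\wedge\omega^{n-j}>0$ for $1\leq j\leq k$.
The linearized equation and the density bound are
\begin{equation}\label{eqn1.4}
dd^{c}w\wedge\omega_{\varphi}^{k-1}\wedge\omega^{n-k}=f\,\omega^{n},\qquad
\lambda\,\omega^{n}\leq\omega_{\varphi}^{k}\wedge\omega^{n-k}\leq\Lambda\,\omega^{n}.
\end{equation}
This operator occurs, for example, in the Hessian analogue of the constant scalar curvature equation introduced by Guo-Smith-Tong \cite{GST}.

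For $k=n$, Xu \cite{Xu} proved H\"older estimates when the density is close to a constant.
The smallness assumption was recently removed by Chen-Cheng-Xu (see the account in \cite[Section 1]{TZ}) and by Tian-Zheng \cite[Corollary 1.5]{TZ}: a H\"older seminorm of $w$ is bounded by $C\|f\|_{L^{\infty}}$, with exponent and constant depending only on $(M,\omega)$, $\lambda$ and $\Lambda$.
We show that this fails in every degree from $3$ to $n-1$.

\begin{theorem}\label{thm1.3}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $3\leq k\leq n-1$, and fix $x_{0}\in M$ and $0<\varepsilon<1$.
There are positive constants $\lambda,\Lambda,C$ and smooth triples $(\varphi_{j},w_{j},f_{j})$ satisfying \eqref{eqn1.4} on $M$ such that:
\begin{enumerate}
\item[(i)] each $\varphi_{j}$ is $k$-admissible and $|dd^{c}\varphi_{j}|_{\omega}\leq C\operatorname{dist}(\cdot,x_{0})^{-\varepsilon}$;
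\item[(ii)] the $f_{j}$ vanish on a fixed neighborhood of $x_{0}$ and are bounded in $C^{l}(M)$ for every $l$;
\item[(iii)] $0\leq w_{j}\leq1$, and $(w_{j})$ is not equicontinuous at $x_{0}$.
\end{enumerate}
\end{theorem}

We do not decide the complex case $k=2<n$, or the real cases with $k<n$ outside \eqref{eqn1.3}. The ratio $\Lambda/\lambda$ in our examples is large and depends on $\varepsilon$.

The three theorems come from one construction. Write $X=(x,y)$, where $x$ has $k-1$ components.
The function $|x|^{2-2/k}|y|^{2/k}$ has the form used by Pogorelov and Urbas, and its $k$-Hessian is comparable to one in a narrow cone around $\{x=0\}$.
We smooth it inside a cusp $|x|\lesssim|y|^{s}$ and make it nondegenerate outside the cone. Such an anisotropic scaling with bounded density goes back to Wang \cite{Wang}.
We also multiply the function by a bounded factor that oscillates slowly on a logarithmic scale.
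This preserves the order of the density, but it changes the local exponents of $|x|$ and $|y|$.
The main point is that the drift of $L_{u}$ across the layers of the oscillation depends on these exponents and can be made to alternate in sign.
The number of layers between the cusp and the outside of the cone tends to infinity at the origin, and solutions can take different values in the two regions.

Discontinuous solutions of degenerate equations with freely chosen coefficients were constructed by Franchi-Serapioni-Serra Cassano \cite{FSS} and Zhong \cite{Zhong}. Chen-Safonov \cite{CS} used oscillating coefficients to disprove continuity estimates for equations of mixed type. In our problem the coefficients must come from a potential satisfying \eqref{eqn1.2}.

In Section~2 we study a limit of $\sigma_{k}$ and compute the drift.
Section~3 constructs the potentials, and Section~4 constructs the barriers and the discontinuous solution.
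Section~5 deduces Theorems \ref{thm1.1}--\ref{thm1.3}.

\section{The limiting operator}

Our potentials have $k-1$ eigenvalues much larger than the others. We identify the leading part of $\sigma_{k}$ in this regime and evaluate its linearization on products of powers.

\subsection{Notation}

We treat two cases together.
\begin{enumerate}
\item[(R)] $\mathbb F=\mathbb R$ and \eqref{eqn1.3} holds. Put $\kappa=1$, $\cD\phi=\nabla\phi$ and $\cH\phi=D^{2}\phi$.
\item[(C)] $\mathbb F=\mathbb C$ and $3\leq k\leq n-1$. Put $\kappa=\frac12$, $\cD\phi=\sqrt2\,(\partial_{\bar i}\phi)$ and $\cH\phi=2(\partial_{\bar i}\partial_{j}\phi)$.
\end{enumerate}
In both cases, for real functions on $\mathbb F^{n}$,
\begin{equation}\label{eqn2.1}
\cD|X|^{2}=2\sqrt\kappa\,X,\quad \cH|X|^{2}=2I,\quad
\cH(g\circ\phi)=g'(\phi)\cH\phi+g''(\phi)\,\cD\phi\,(\cD\phi)^{*}.
\end{equation}
Hermitian means symmetric in case (R), and $\|\cdot\|$ is the operator norm. Set
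\[
d=k-1,\quad m=n-k+1,\quad m_{0}=m-2\kappa\geq1,\quad \alpha=2-\frac2k,\quad\beta=\frac2k,
\]
and write $X=(x,y)\in\mathbb F^{d}\times\mathbb F^{m}$. The corresponding blocks of a Hermitian matrix $H$ are $H_{11}$, $H_{12}$, $H_{12}^{*}$ and $H_{22}$.

To allow a curved background, fix a smooth function $P_{0}=\frac12|X|^{2}+O(|X|^{3})$ near the origin and put $Q=(\cH P_{0})^{-1}$. Thus $Q(0)=I$. In case (R) we take $P_{0}=\frac12|X|^{2}$.
We call $u$ admissible if $\sigma_{j}(Q\cH u)>0$ for $1\leq j\leq k$, and we write $L_{u}$ for the linearization of $u\mapsto\sigma_{k}(Q\cH u)$.
At each point the admissible Hessians form a convex cone, which is preserved by adding nonnegative matrices. On this cone $H\mapsto\sigma_{k}(QH)^{1/k}$ is concave and has positive definite derivative (see \cite{CNS}).

\subsection{The limiting cone}

For $H_{11}>0$ define
\[
S(H):=\tr\big(H_{22}-H_{12}^{*}H_{11}^{-1}H_{12}\big),\qquad
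\Gamma_{*}:=\{H:\ H_{11}>0,\ S(H)>0\}.
\]
Completing the square gives
\begin{equation}\label{eqn2.2}
S(H)=\min_{Y}\tr(\Pi_{Y}^{*}H\Pi_{Y}),\qquad \Pi_{Y}=\begin{pmatrix}-Y\\ I_{m}\end{pmatrix},
\end{equation}
where $Y$ ranges over $d\times m$ matrices and the minimum is attained at $Y=H_{11}^{-1}H_{12}$. In particular, $S$ is nondecreasing in $H$.

Let $E_{r}=\diag(I_{d},rI_{m})$ and
\[
F(H,r,Q):=r^{-2}\sigma_{k}(QE_{r}HE_{r}).
\]
Every set of $k$ indices contains an index larger than $d$, so every $k\times k$ minor of $E_{r}HE_{r}$ is divisible by $r^{2}$. By the Cauchy-Binet formula, $F$ is a polynomial in $r$ and the entries of $H$ and $Q$. At $r=0$ and $Q=I$ only the principal minors containing the first $d$ indices remain. Hence
\[
F(H,0,I)=S(H)\det H_{11}.
\]
For $H\in\Gamma_{*}$ define the Hermitian matrices $\cA(H,r,Q)$ and $\cA_{0}(H)$ by
\[
\tr\big(\cA(H,r,Q)\dot H\big)=\frac{D_{H}F(H,r,Q)[\dot H]}{\det H_{11}},\qquad \cA_{0}(H)=\cA(H,0,I).
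\]
Differentiating \eqref{eqn2.2}, we obtain
\begin{equation}\label{eqn2.3}
\tr\big(\cA_{0}(H)\dot H\big)=S(H)\tr\big(H_{11}^{-1}\dot H_{11}\big)+\tr\big(\Pi_{Y}^{*}\dot H\Pi_{Y}\big),\qquad Y=H_{11}^{-1}H_{12}.
\end{equation}
Thus $\cA_{0}$ is homogeneous of degree zero and $\cA_{0}(H)_{22}=I_{m}$.

\begin{lemma}\label{thm2.1}
Let $\mathcal C\subset\Gamma_{*}$ be compact. There are $c,C>0$ such that, if $H\in\mathcal C$, $r>0$ and $r+\|Q-I\|\leq c$, then $\sigma_{j}(QE_{r}HE_{r})>0$ for $1\leq j\leq k$, and
\[
c\leq F(H,r,Q)\leq C,\qquad \|\cA(H,r,Q)-\cA_{0}(H)\|\leq C\big(r+\|Q-I\|\big).
\]
\end{lemma}

\begin{proof}
At $r=0$ and $Q=I$ we have $F>0$ and $\sigma_{j}(QE_{r}HE_{r})=\sigma_{j}(H_{11})>0$ for $j\leq d$. All the functions involved are smooth in $(H,r,Q)$, so the assertions follow by compactness.
\end{proof}

\subsection{Products of powers}

For $\xi\in\mathbb F^{d}$ and $\eta\in\mathbb F^{m}$ put
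\[
G(p,q,\xi,\eta):=\begin{pmatrix}p\big(I+(p-2)\xi\xi^{*}\big)&pq\,\xi\eta^{*}\\ pq\,\eta\xi^{*}&q\big(I+(q-2)\eta\eta^{*}\big)\end{pmatrix}.
\]
When $|\xi|^{2}=|\eta|^{2}=\kappa$, this is $\cH(|x|^{p}|y|^{q})$ at the point $\kappa^{-1/2}(\xi,\eta)$.
We define an open set of exponents $\mathcal P$ and a function $\nu$ on it. In case (R),
\[
\mathcal P=\{p>1,\ 0<q<m_{0}(p-1)\},\qquad
\nu(p,q)=\frac qp(m_{0}-\mu)\Big(d-1-\frac1{p-1}\Big)-\mu^{2},
\]
where $\mu=q/(p-1)$. In case (C),
\[
\mathcal P=\{p>0,\ q>0\},\qquad \nu(p,q)=\frac qp\,m_{0}(d-1).
\]

\begin{lemma}\label{thm2.2}
If $(p,q)\in\mathcal P$ and $|\xi|^{2},|\eta|^{2}\leq\kappa$, then $G=G(p,q,\xi,\eta)\in\Gamma_{*}$. If moreover $|\xi|^{2}=|\eta|^{2}=\kappa$, then
\begin{equation}\label{eqn2.4}
\tr\big(\cA_{0}(G)\diag(I-2\xi\xi^{*},0)\big)=\nu(p,q),\qquad
\tr\big(\cA_{0}(G)\diag(0,I-2\eta\eta^{*})\big)=m_{0}.
\end{equation}
\end{lemma}

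\begin{proof}
The number $e=1+(p-2)|\xi|^{2}$ is positive. The block $G_{11}$ acts as $pe$ on $\xi$ and as $p$ on $\xi^{\perp}$. Hence $G_{11}>0$, $G_{11}^{-1}G_{12}=(q/e)\xi\eta^{*}$, and
\[
S(G)=qm+q(q-2)|\eta|^{2}-\frac{pq^{2}}{e}|\xi|^{2}|\eta|^{2}
=q\Big(m-2|\eta|^{2}-q|\eta|^{2}\,\frac{2|\xi|^{2}-1}{e}\Big).
\]
The last fraction has derivative $p/e^{2}>0$ with respect to $|\xi|^{2}$. It is therefore at most $1/(p-1)$ in case (R) and at most zero in case (C).
Thus $S(G)\geq q(m_{0}-\mu)>0$ and $S(G)\geq qm_{0}>0$, respectively, with equality when $|\xi|^{2}=|\eta|^{2}=\kappa$.
For such $\xi,\eta$, formula \eqref{eqn2.3} shows that the two traces in \eqref{eqn2.4} equal
\[
\frac{S(G)}{p}\Big(d-1+\frac{1-2\kappa}{e}\Big)+\frac{q^{2}}{e^{2}}\,\kappa^{2}(1-2\kappa)
\quad\text{and}\quad m-2\kappa .
\]
These are $\nu(p,q)$ and $m_{0}$.
\end{proof}

The numbers $\nu$ and $m_{0}$ are the drifts of $\log|x|$ and $\log|y|$. The next lemma shows that either one can be the larger. It is the source of condition \eqref{eqn1.3}.

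\begin{lemma}\label{thm2.3}
There are $\theta_{0}>0$ and smooth $1$-periodic functions $\Psi,g_{1},g_{2}$ on $\mathbb R$, with $g_{i}\geq0$ and $\int_{0}^{1}g_{i}=1$, such that for $0<\theta\leq\theta_{0}$ the functions
\begin{equation}\label{eqn2.5}
p=\alpha+\Psi',\qquad q=\beta-(1+2\theta)\Psi',\qquad b=\nu(p,q)-(1+2\theta)m_{0}
\end{equation}
satisfy $(p,q)\in\mathcal P$ and $g_{1}b\leq0\leq g_{2}b$ on $\mathbb R$.
\end{lemma}

\begin{proof}
The set $\mathcal I=\{p:(p,2-p)\in\mathcal P\}$ is an open interval with right endpoint $2$. It contains $\alpha$. This is clear in case (C), and in case (R) it follows from $\beta/(\alpha-1)=2/(k-2)<1\leq m_{0}$.
The function $b_{0}(p)=\nu(p,2-p)-m_{0}$ tends to $-m_{0}$ as $p\uparrow2$. We claim that it is positive somewhere in $\mathcal I$.

In case (C) we have $d\geq2$, so $b_{0}(p)\to+\infty$ as $p\downarrow0$.
In case (R), $\mu=(2-p)/(p-1)$ ranges over $(0,m_{0})$, and
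\[
\frac{2-p}{p}=\frac{\mu}{\mu+2},\qquad d-1-\frac1{p-1}=k-3-\mu .
\]
Since $m_{0}=n-k-1$,
\begin{align*}
(\mu+2)\,b_{0}&=\mu(m_{0}-\mu)(k-3-\mu)-(\mu+2)(\mu^{2}+m_{0})\\
&=-(n-2)\mu^{2}+m_{0}(k-4)\mu-2m_{0}.
\end{align*}
At $\mu=m_{0}(k-4)/(2n-4)\in(0,m_{0})$ the right-hand side equals
\[
\frac{m_{0}}{4(n-2)}\big(m_{0}(k-4)^{2}-8(n-2)\big),
\]
which is positive by \eqref{eqn1.3}. This proves the claim.

Choose a compact interval in $\mathcal I$ on which $b_{0}$ takes both signs and which contains $\alpha$ in its interior. There is a smooth $1$-periodic function with this interval as its range and with mean $\alpha$. We write it as $\alpha+\Psi'$ with $\Psi$ periodic.
Take $g_{1}$ with support in $\{b_{0}(\alpha+\Psi')<0\}$ and $g_{2}$ with support in $\{b_{0}(\alpha+\Psi')>0\}$.
For $\theta=0$ we have $(p,q)\in\mathcal P$, and $b$ has the required strict signs on the two supports. By compactness these properties persist for small $\theta$.
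\end{proof}

\section{Potentials with bounded density}

We first construct functions whose normalized Hessians stay in a compact subset of $\Gamma_{*}$. A fixed dilation in $y$ then makes them admissible.

\subsection{The normalized Hessian}

Fix $0<\varepsilon<1$ and $0<\theta\leq\min\{\theta_{0},\varepsilon/8\}$, and put $s=1+4\theta$. For a regularization parameter $\tau\geq0$ define
\[
\rho=(|X|^{2}+\tau^{2})^{1/2},\qquad \ell=(|x|^{2}+\rho^{2s})^{1/2},\qquad
t_{1}=\frac{\rho^{s}}{\ell},\qquad t_{2}=\frac{\ell}{\rho}.
\]
We work where $0<\rho\leq1$. There
\begin{equation}\label{eqn3.1}
0<t_{1}\leq1,\qquad 0<t_{2}\leq\sqrt2,\qquad t_{1}t_{2}=\rho^{4\theta}.
\end{equation}
For $\tau=0$, the ratio $t_{1}$ is of order one in the cusp, $t_{2}$ is of order one outside a cone around $\{x=0\}$, and both are small in between. Set
\[
h=\ell^{\alpha}\rho^{\beta},\qquad z=\log\ell-(1+2\theta)\log\rho=\tfrac12\log(t_{2}/t_{1}).
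\]
For $N,K\geq1$ define
\begin{equation}\label{eqn3.2}
v=h\,e^{N\Psi(z/N)},\qquad U_{\tau}=v+K\big(|x|^{2}+\rho^{\alpha s+\beta}\big).
\end{equation}
The function $U_{\tau}$ is smooth in $(X,\tau)$ where $\rho>0$. Since $\Psi$ is periodic, $C_{N}^{-1}\leq v/h\leq C_{N}$ for a constant $C_{N}$.
From now on, the functions $p,q,b$ in \eqref{eqn2.5} are evaluated at $z/N$.
Constants implicit in $O(\cdot)$ depend only on $n,k,\theta$ and the functions in Lemma \ref{thm2.3}. In particular, they do not depend on $N$, $K$ or $\tau$.

With $T=\diag(\ell I_{d},\rho I_{m})$, put
\[
\hD\phi=T\,\cD\phi,\qquad \hH\phi=T(\cH\phi)T,\qquad
\xi=\sqrt\kappa\,\frac x\ell,\qquad\eta=\sqrt\kappa\,\frac y\rho .
\]
Then $|\xi|^{2},|\eta|^{2}\leq\kappa$, and $\hD,\hH$ satisfy the chain rule in \eqref{eqn2.1}. Direct differentiation gives
\begin{equation}\label{eqn3.3}
\begin{aligned}
V_{2}&:=\hD\log\rho=(t_{2}^{2}\xi,\eta),\qquad
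V_{1}:=\hD\log\ell=(\xi,0)+st_{1}^{2}V_{2},\\
\hH\log\rho&=\diag(t_{2}^{2}I,I)-2V_{2}V_{2}^{*},\\
\hH\log\ell&=\diag(I,0)-2V_{1}V_{1}^{*}+st_{1}^{2}\big(\hH\log\rho+2sV_{2}V_{2}^{*}\big).
\end{aligned}
\end{equation}
All these quantities are $O(1)$. For $W:=v^{-1}\hH v$ we obtain
\[
W=p\,\hH\log\ell+q\,\hH\log\rho+(pV_{1}+qV_{2})(pV_{1}+qV_{2})^{*}+N^{-1}\Psi''(z/N)\,\hD z\,(\hD z)^{*}.
\]
Compare this with $G=G(p,q,\xi,\eta)$. By \eqref{eqn3.3},
\begin{equation}\label{eqn3.4}
\begin{gathered}
W-G=O(t_{1}^{2}+t_{2}^{2}+N^{-1}),\\
W_{11}-G_{11}=O(t_{2}^{2}+N^{-1}),\qquad W_{22}-G_{22}=O(t_{1}^{2}+N^{-1}).
\end{gathered}
\end{equation}

For the remaining terms in \eqref{eqn3.2}, put $a_{0}=\alpha s+\beta\in(2,2+\varepsilon)$. We have
\[
\ell^{2}/h=t_{2}^{\beta},\qquad\rho^{a_{0}}/h=t_{1}^{\alpha},\qquad
\cH\rho^{a_{0}}=a_{0}\rho^{a_{0}-2}\big(I+(a_{0}-2)\kappa\rho^{-2}XX^{*}\big).
\]
It follows that
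\begin{equation}\label{eqn3.5}
H:=h^{-1}\hH U_{\tau}=\frac vh\,W+KJ,\qquad
J\geq\diag(t_{2}^{\beta}I,t_{1}^{\alpha}I),\quad J=O(t_{1}^{\alpha}+t_{2}^{\beta}).
\end{equation}

\begin{lemma}\label{thm3.1}
There are $N_{0}\geq1$ and $0<\rho_{0}<1$ with the following property. For each $N\geq N_{0}$ there are $K\geq1$ and a compact set $\mathcal C\subset\Gamma_{*}$, independent of $\tau$, such that $H\in\mathcal C$ wherever $0<\rho\leq\rho_{0}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{thm2.2} and \ref{thm2.3}, the matrices $G$ lie in a compact subset of $\Gamma_{*}$ independent of $N$ and $\tau$. Also $\tr G_{22}\geq S(G)$.
By \eqref{eqn3.4}, there are $c_{0}>0$, $0<t_{*}<1$ and $N_{0}$ such that, for $N\geq N_{0}$,
\[
W_{11}\geq c_{0}I\ \text{ if }t_{2}\leq t_{*},\qquad
\tr W_{22}\geq c_{0}\ \text{ if }t_{1}\leq t_{*},\qquad
S(W)\geq c_{0}\ \text{ if }t_{1},t_{2}\leq t_{*}.
\]
Choose $\rho_{0}$ with $\rho_{0}^{4\theta}\leq t_{*}^{2}$. By \eqref{eqn3.1}, at least one of $t_{1},t_{2}$ is at most $t_{*}$. Fix $N$ and write $W'=(v/h)W$. This matrix is bounded independently of $K$.

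If $t_{1},t_{2}\leq t_{*}$, put $H'=W'$. Then $H'_{11}\geq(c_{0}/C_{N})I$ and $S(H')\geq c_{0}/C_{N}$.

If $t_{2}\leq t_{*}<t_{1}$, put $H'=W'+K\diag(0,t_{*}^{\alpha}I)$. Then $H'_{11}\geq(c_{0}/C_{N})I$ and $S(W')$ is bounded. Hence $S(H')=S(W')+Kmt_{*}^{\alpha}\geq1$ for large $K$.

If $t_{1}\leq t_{*}<t_{2}$, put $H'=W'+K\diag(t_{*}^{\beta}I,0)$. For large $K$ we have $H'_{11}\geq\frac12Kt_{*}^{\beta}I$, and therefore $S(H')\geq c_{0}/C_{N}-C/K\geq c_{0}/(2C_{N})$.

In each case $H\geq H'$ by \eqref{eqn3.5}. Since $S$ is nondecreasing, $H_{11}\geq cI$, $S(H)\geq c$ and $\|H\|\leq C$, with positive constants independent of the point and of $\tau$. These inequalities define a compact subset of $\Gamma_{*}$.
\end{proof}

\subsection{Admissibility}

For $0<\delta\leq1$ put
\[
u^{\tau}:=U_{\tau}\circ E_{\delta},\qquad\text{that is,}\qquad u^{\tau}(x,y)=U_{\tau}(x,\delta y).
\]
In this subsection, the quantities of Section 3.1 are evaluated at $X$, while $Q$, $u^{\tau}$ and functions of the form $\phi\circ E_{\delta}$ are evaluated at $E_{\delta}^{-1}X$.
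With $r=\delta t_{2}$ we have $E_{\delta}T^{-1}=\ell^{-1}E_{r}$. Hence
\[
\cH(\phi\circ E_{\delta})=t_{2}^{-\beta}E_{r}\big(h^{-1}\hH\phi\big)E_{r}.
\]
Since $k\beta=2$, this gives
\begin{equation}\label{eqn3.6}
\cH u^{\tau}=t_{2}^{-\beta}E_{r}HE_{r},\qquad \sigma_{k}(Q\cH u^{\tau})=\delta^{2}F(H,r,Q).
\end{equation}
Linearizing the second identity, we get
\begin{equation}\label{eqn3.7}
L_{u^{\tau}}(\phi\circ E_{\delta})=\frac{\delta^{2}\det H_{11}}{h}\,\cL\phi,\qquad
\cL\phi:=\tr(\cA\,\hH\phi),\quad\cA=\cA(H,\delta t_{2},Q).
\end{equation}

\begin{proposition}\label{thm3.2}
Let $N\geq N_{0}$ and let $K$ be given by Lemma \ref{thm3.1}. If first $\delta$ and then $\rho_{0}$ are chosen small enough, the following holds wherever $0<\rho\leq\rho_{0}$, with constants independent of $\tau$.
The function $u^{\tau}$ is admissible, and
\begin{equation}\label{eqn3.8}
c\leq\sigma_{k}(Q\cH u^{\tau})\leq C,\quad
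\rho^{2+\varepsilon}\leq u^{\tau}\leq C\rho^{2},\quad
|\nabla u^{\tau}|\leq C\rho,\quad
\|\cH u^{\tau}\|\leq C\rho^{-\varepsilon}.
\end{equation}
Moreover, $0<\cA\leq CI$, and
\begin{equation}\label{eqn3.9}
\gamma^{-1}\cL|y|^{\gamma}\geq\tfrac14\rho^{2}|y|^{\gamma-2}\geq\tfrac14\rho^{\gamma}
\qquad\text{for }y\neq0,\quad0<|\gamma|\leq\tfrac12 .
\end{equation}
\end{proposition}

\begin{proof}
Given $\delta$, decrease $\rho_{0}$ so that $Q$ is defined and satisfies $\|Q-I\|\leq\delta$ on $E_{\delta}^{-1}\overline B_{\rho_{0}}$. Then $r+\|Q-I\|\leq3\delta$.
For small $\delta$, Lemmas \ref{thm2.1} and \ref{thm3.1} and \eqref{eqn3.6} give admissibility, the density bounds, and
\[
\|\cA\|\leq C,\qquad\|\cA_{22}-I\|\leq\frac1{4(m+1)}.
\]
The ellipticity of $L_{u^{\tau}}$ and \eqref{eqn3.7} give $\cA>0$.

The bounds for $u^{\tau}$ follow from $\rho^{a_{0}}\leq U_{\tau}$ and $h\leq C\rho^{2}$. The gradient bound follows from $|\nabla v|\leq Ch/\ell\leq C\rho$, since $\alpha>1$. The Hessian bound follows from \eqref{eqn3.6} and $t_{2}\geq\rho^{4\theta}$.

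Finally,
\[
\hH|y|^{\gamma}=\gamma\rho^{2}|y|^{\gamma-2}\diag\big(0,\ I+(\gamma-2)\kappa|y|^{-2}yy^{*}\big).
\]
The second block has trace $m_{0}+\gamma\kappa\geq\frac12$, and the absolute values of its eigenvalues have sum at most $m+1$. The bound for $\cA_{22}-I$ and the inequality $|y|\leq\rho$ prove \eqref{eqn3.9}.
\end{proof}

\section{The discontinuous solution}

We construct one barrier for the cusp and one for the outside of the cone. In this section $\cL$ and the quantities of Section 3.1 are taken with $\tau=0$, so $\rho=|X|$.

\subsection{Two supersolutions}

Define
\[
Z_{1}=\int_{0}^{z}g_{1}(\zeta/N)\,d\zeta-\theta\log\rho,\qquad
Z_{2}=-\int_{0}^{z}g_{2}(\zeta/N)\,d\zeta-\theta\log\rho .
\]
Each $g_{i}$ is periodic with mean one, so each integral differs from $z$ by at most $N$. By \eqref{eqn3.1}, $e^{z}=\rho^{2\theta}/t_{1}$ and $e^{-z}=\rho^{2\theta}/t_{2}$. Hence
\begin{equation}\label{eqn4.1}
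e^{-N}\frac{\rho^{\theta}}{t_{i}}\leq e^{Z_{i}}\leq e^{N}\frac{\rho^{\theta}}{t_{i}},\qquad i=1,2.
\end{equation}
By \eqref{eqn3.3}, $\hD Z_{i}$ and $\hH Z_{i}$ are $O(1)$.

\begin{lemma}\label{thm4.1}
Let $N$ be sufficiently large, and let $K,\delta,\rho_{0}$ be chosen as in Proposition \ref{thm3.2}. Then there is $t_{0}>0$ such that
\[
\cL Z_{1}\leq-\theta/2\quad\text{and}\quad\cL Z_{2}\leq-\theta/2
\qquad\text{wherever }t_{1},t_{2}\leq t_{0}.
\]
\end{lemma}

\begin{proof}
We write $o(1)$ for a quantity that tends to zero uniformly as $t_{1}+t_{2}\to0$, with $N,K,\delta$ fixed. The constants in $O(\cdot)$ remain independent of $N,K,\delta$.

We have $|\xi|^{2}=\kappa(1-t_{1}^{2})$ and, since $\tau=0$, also $\kappa(1-t_{2}^{2})\leq|\eta|^{2}\leq\kappa$.
Let $\xi',\eta'$ be the positive multiples of $\xi,\eta$ with squared length $\kappa$, and put $G'=G(p,q,\xi',\eta')$. By \eqref{eqn3.4} and \eqref{eqn3.5},
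\[
(h/v)H=G'+O(N^{-1})+o(1).
\]
By \eqref{eqn3.1} we have $\rho=o(1)$, so $\delta t_{2}+\|Q-I\|=o(1)$. Lemma \ref{thm2.1} gives $\cA=\cA_{0}(H)+o(1)$.
The matrices $G'$ range in a compact subset of $\Gamma_{*}$ independent of $N$, and $\cA_{0}$ is smooth and homogeneous of degree zero. For large $N$ we conclude that
\[
\cA=\cA_{0}(G')+O(N^{-1})+o(1).
\]
By \eqref{eqn3.3},
\[
\hH\log\ell=\diag(I-2\xi'\xi'^{*},0)+o(1),\qquad
\hH\log\rho=\diag(0,I-2\eta'\eta'^{*})+o(1).
\]
Thus \eqref{eqn2.4} shows that $\cL\log\ell$, $\cL\log\rho$ and $\cL z$ equal $\nu(p,q)$, $m_{0}$ and $b$, respectively, up to errors $O(N^{-1})+o(1)$.
With $g_{i}$ evaluated at $z/N$, the chain rule gives
\begin{align*}
\cL Z_{1}&=g_{1}\cL z+N^{-1}g_{1}'\,(\hD z)^{*}\cA\,\hD z-\theta\cL\log\rho
=g_{1}b-\theta m_{0}+O(N^{-1})+o(1),\\
\cL Z_{2}&=-g_{2}\cL z-N^{-1}g_{2}'\,(\hD z)^{*}\cA\,\hD z-\theta\cL\log\rho
=-g_{2}b-\theta m_{0}+O(N^{-1})+o(1).
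\end{align*}
By Lemma \ref{thm2.3}, $g_{1}b\leq0$ and $-g_{2}b\leq0$. Choose $N$ so that the terms $O(N^{-1})$ are at most $\theta/4$. This determines $K$ and $\delta$. Then choose $t_{0}$ so that the terms $o(1)$ are at most $\theta/4$. Since $m_{0}\geq1$, the lemma follows.
\end{proof}

We now fix $N,K,\delta,\rho_{0}$ and $t_{0}$. The constants below may depend on them.

\begin{lemma}\label{thm4.2}
There are $0<\gamma<1$, $C_{1}>0$ and $0<R_{0}\leq\rho_{0}/3$ with the following property. Let $R\leq R_{0}$ and $i\in\{1,2\}$. Suppose that $\phi\in C^{2}(\overline B_{R}\setminus\{0\})$ satisfies
\[
\cL\phi=0,\quad\phi\leq1\quad\text{in }B_{R}\setminus\{0\},\qquad
\phi\leq0\quad\text{on }\partial B_{R}\cap\{Z_{i}\leq0\}.
\]
Then $\phi\leq e^{\gamma Z_{i}}+C_{1}R^{\gamma\theta}$ in $B_{R}\setminus\{0\}$.
\end{lemma}

\begin{proof}
We have
\[
\cL e^{\gamma Z_{i}}=\gamma e^{\gamma Z_{i}}\big(\cL Z_{i}+\gamma(\hD Z_{i})^{*}\cA\,\hD Z_{i}\big),
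\]
and $\cA$, $\hD Z_{i}$ and $\cL Z_{i}$ are bounded. By Lemma \ref{thm4.1}, we can fix $\gamma$ so that $\cL e^{\gamma Z_{i}}\leq0$ wherever $t_{1},t_{2}\leq t_{0}$.

Consider a point with $Z_{i}\leq0$ and $\rho\leq R_{0}$. By \eqref{eqn4.1} and \eqref{eqn3.1}, the other ratio satisfies $t_{3-i}\leq e^{N}\rho^{3\theta}\leq t_{0}$, provided $R_{0}$ is small.
If $t_{i}\leq t_{0}$, then $\cL e^{\gamma Z_{i}}\leq0$. If $t_{i}>t_{0}$, then $e^{\gamma Z_{i}}\leq C\rho^{\gamma\theta}$ by \eqref{eqn4.1}. In either case $\cL e^{\gamma Z_{i}}\leq C\rho^{\gamma\theta}$.
We apply \eqref{eqn3.9} with the exponents $\gamma\theta$ and $-1/2$. For a large $C_{1}$ independent of $R$, and for every $\mu>0$, the function
\[
\Phi=e^{\gamma Z_{i}}+C_{1}\big(R^{\gamma\theta}-|y|^{\gamma\theta}\big)+\mu|y|^{-1/2}
\]
satisfies $\cL\Phi<0$ on $B_{R}\cap\{Z_{i}\leq0,\ y\neq0\}$.

On $\overline B_{R}\cap\{y\neq0\}$ we have $\Phi>0$, and $\Phi>1$ wherever $Z_{i}\geq0$ or $|y|\leq\mu^{2}$.
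If $\phi-\Phi$ were positive somewhere on this set, it would attain its maximum at a point with $Z_{i}<0$ and $|y|>\mu^{2}$. The boundary condition places this point in $B_{R}$. There $\cL(\phi-\Phi)\leq0$ by ellipticity, which is a contradiction.
Hence $\phi\leq\Phi$. Let $\mu\downarrow0$, and extend the resulting bound to $y=0$ by continuity.
\end{proof}

\subsection{The Dirichlet problem}

We obtain the solution as a limit of solutions for the smooth potentials.

\begin{proposition}\label{thm4.3}
For every sufficiently small $R>0$ there are numbers $\tau_{j}\in(0,R)$ tending to zero and functions $w^{j}\in C^{\infty}(\overline B_{R})$ with
\[
L_{u^{\tau_{j}}}w^{j}=0,\qquad0\leq w^{j}\leq1,
\]
which converge in $C^{\infty}_{\mathrm{loc}}(\overline B_{R}\setminus\{0\})$ to a solution $w^{\infty}$ of $L_{u^{0}}w^{\infty}=0$ satisfying
\begin{equation}\label{eqn4.2}
\liminf_{y\to0}w^{\infty}(0,y)\geq\tfrac34,\qquad\limsup_{x\to0}w^{\infty}(x,0)\leq\tfrac14 .
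\end{equation}
The sequence $(w^{j})$ is not equicontinuous at the origin.
\end{proposition}

\begin{proof}
By \eqref{eqn4.1} and \eqref{eqn3.1}, $e^{Z_{1}+Z_{2}}\geq e^{-2N}\rho^{-2\theta}$. Take $R\leq R_{0}$ so small that $Z_{1}+Z_{2}>0$ on $\partial B_{R}$ and $C_{1}R^{\gamma\theta}\leq1/4$.
The compact sets $\partial B_{R}\cap\{Z_{1}\leq0\}$ and $\partial B_{R}\cap\{Z_{2}\leq0\}$ are then disjoint. Choose a smooth function $\psi:\partial B_{R}\to[0,1]$ equal to one on the first and zero on the second.

The ellipsoid $\Omega=E_{\delta}^{-1}B_{R}$ contains $B_{R}$. For $0<\tau<R$, the operator $L_{u^{\tau}}$ is elliptic with smooth coefficients on $\overline\Omega$. The Dirichlet problem with boundary values $\psi\circ E_{\delta}$ therefore has a smooth solution with values in $[0,1]$.
As $\tau\to0$, the coefficients converge in $C^{\infty}_{\mathrm{loc}}(\overline\Omega\setminus\{0\})$ to those of $L_{u^{0}}$, which is elliptic on $\overline\Omega\setminus\{0\}$.
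By the local Schauder estimates (see Gilbarg-Trudinger \cite[Chapter 6]{GT}), a sequence $w^{j}$ of these solutions converges in $C^{\infty}_{\mathrm{loc}}(\overline\Omega\setminus\{0\})$ to a solution $w^{\infty}$ of $L_{u^{0}}w^{\infty}=0$.

By \eqref{eqn3.7}, $\phi=w^{\infty}\circ E_{\delta}^{-1}$ satisfies $\cL\phi=0$, and $\phi=\psi$ on $\partial B_{R}$. Apply Lemma \ref{thm4.2} to $1-\phi$ with $i=1$ and to $\phi$ with $i=2$. We obtain
\[
\tfrac34-e^{\gamma Z_{1}}\leq\phi\leq\tfrac14+e^{\gamma Z_{2}}\quad\text{in }B_{R}\setminus\{0\}.
\]
We have $t_{1}=1$ on $\{x=0\}$ and $t_{2}\geq1$ on $\{y=0\}$. By \eqref{eqn4.1}, $e^{Z_{1}}$ tends to zero at the origin along the first subspace, and $e^{Z_{2}}$ does so along the second. This proves \eqref{eqn4.2}.

If $(w^{j})$ were equicontinuous at the origin, then $w^{\infty}$ would have oscillation at most $1/4$ on a punctured neighborhood of it. This contradicts \eqref{eqn4.2}.
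\end{proof}

\section{Real and complex counterexamples}

It remains to attach the potentials to the background and to check the weak formulation at the origin.

\subsection{Extension of the potentials}

Fix $R$ as in Proposition \ref{thm4.3}, so small that $P:=P_{0}-R^{2}$ is negative on $\overline B_{R}$ and positive on $\partial B_{2R}$.
Since $R\leq\rho_{0}/3$, Proposition \ref{thm3.2} applies to $u^{\tau_{j}}$ on $\overline B_{2R}$.

\begin{lemma}\label{thm5.1}
There are $c_{1}>0$ and admissible functions $\widetilde u_{j}\in C^{\infty}(\overline B_{2R})$ such that $\widetilde u_{j}=c_{1}u^{\tau_{j}}$ on $\overline B_{R}$, $\widetilde u_{j}=P$ near $\partial B_{2R}$, and
\[
c\leq\sigma_{k}(Q\cH\widetilde u_{j})\leq C,\qquad\|\cH\widetilde u_{j}\|\leq C|X|^{-\varepsilon}\quad\text{in }B_{2R},
\]
with positive constants independent of $j$.
\end{lemma}

\begin{proof}
We use a regularized maximum. Choose $\mu>0$ with $P\leq-\mu$ on $\overline B_{R}$ and $P\geq2\mu$ near $\partial B_{2R}$. Then choose $c_{1}$ so that $0\leq c_{1}u^{\tau_{j}}\leq\mu$ on $\overline B_{2R}$ for all $j$.
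Let $\chi$ be a smooth convex function on $\mathbb R$ with $\chi(t)=\max\{t,0\}$ for $|t|\geq\mu$. Put
\[
\phi_{j}=c_{1}u^{\tau_{j}}-P,\qquad\widetilde u_{j}=P+\chi(\phi_{j}).
\]
The two required identities hold, and
\[
\cH\widetilde u_{j}=(1-\chi')\,\cH P+\chi'\,c_{1}\cH u^{\tau_{j}}+\chi''\,\cD\phi_{j}(\cD\phi_{j})^{*},\qquad0\leq\chi'\leq1,\quad\chi''\geq0.
\]
Since $Q\cH P=I$, the properties of the admissible cone in Section 2.1 give admissibility and the lower density bound.
The upper bounds follow from \eqref{eqn3.8} on $B_{R}$, and from the uniform $C^{2}$ bounds for $u^{\tau_{j}}$ on $\overline B_{2R}\setminus B_{R}$.
\end{proof}

\subsection{Euclidean space}

\begin{proof}[Proof of Theorems \ref{thm1.1} and \ref{thm1.2}]
We are in case (R). Extend $\widetilde u_{j}$ to $\mathbb R^{n}$ by $P$, and set
\begin{gather*}
u_{j}(X)=R^{-2}\widetilde u_{j}(RX),\qquad u(X)=c_{1}R^{-2}u^{0}(RX),\\
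w_{j}(X)=w^{j}(RX),\qquad w(X)=w^{\infty}(RX).
\end{gather*}
Multiplying a potential by a positive constant multiplies its linearized operator by a positive constant. Hence $L_{u_{j}}w_{j}=0$ in $B_{1}$ and $L_{u}w=0$ in $B_{1}\setminus\{0\}$.
We have $u_{j}\to u$ locally uniformly on $\overline B_{1}\setminus\{0\}$, and the bound $0\leq u^{\tau}\leq C\rho^{2}$ makes the convergence uniform on $\overline B_{1}$.
Thus \eqref{eqn3.8}, Proposition \ref{thm4.3} and Lemma \ref{thm5.1} give Theorem \ref{thm1.2} and parts (i) and (iii) of Theorem \ref{thm1.1}.

For (ii), we use the inequality $(\Delta u)\,a\geq\sigma_{k}(D^{2}u)I$. It expresses the ellipticity of the quotient $\sigma_{k}/\sigma_{1}$ (see Trudinger \cite{TrudQ}, and Lyu \cite[(2.10)]{Lyu} for this form). Together with (i), it gives
\[
c|X|^{\varepsilon}I\leq a\leq C|X|^{-(k-1)\varepsilon}I .
\]
Away from the origin, $w$ is a smooth solution of $\operatorname{div}(a\nabla w)=0$ with values in $[0,1]$. For $0<r<1/4$, Caccioppoli's inequality on the annulus $A_{r}=B_{2r}\setminus B_{r}$ yields
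\[
\int_{A_{r}}a\nabla w\cdot\nabla w\leq Cr^{n-2-(k-1)\varepsilon}.
\]
Consequently,
\[
\int_{A_{r}}|\nabla w|^{2}\leq Cr^{n-2-k\varepsilon},\qquad
\frac1r\int_{A_{r}}|a\nabla w|\leq Cr^{n-2-(k-1)\varepsilon}.
\]
All the exponents are positive, because $k\varepsilon<k\leq n-2$. Summing over dyadic annuli shows that $a\nabla w\cdot\nabla w$, $|\nabla w|^{2}$ and $|a\nabla w|$ are integrable on $B_{1}$. Since $w$ is bounded and smooth away from a point, $w\in W^{1,2}(B_{1})$.

Let $\chi_{r}$ be a smooth cutoff that vanishes on $B_{r}$, equals one outside $B_{2r}$, and satisfies $|\nabla\chi_{r}|\leq C/r$. For $\phi\in C_{c}^{\infty}(B_{1})$, testing the equation with $\chi_{r}\phi$ gives
\[
\Big|\int_{B_{1}}\chi_{r}\,a\nabla w\cdot\nabla\phi\Big|\leq\frac Cr\int_{A_{r}}|a\nabla w| .
\]
Letting $r\downarrow0$ completes the proof.
\end{proof}

\subsection{Compact K\"ahler manifolds}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
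Choose holomorphic coordinates centered at $x_{0}$ and a local potential $P_{0}$ with $\omega=dd^{c}P_{0}$. After subtracting a pluriharmonic polynomial and making a linear change of coordinates, $P_{0}=\frac12|X|^{2}+O(|X|^{3})$.
We apply the construction in case (C) with this $P_{0}$. The eigenvalues of $dd^{c}u$ with respect to $\omega$ are those of $Q\cH u$. Hence
\begin{gather*}
\binom nk(dd^{c}u)^{k}\wedge\omega^{n-k}=\sigma_{k}(Q\cH u)\,\omega^{n},\\
k\binom nk\,dd^{c}w\wedge(dd^{c}u)^{k-1}\wedge\omega^{n-k}=(L_{u}w)\,\omega^{n}.
\end{gather*}

Put $\varphi_{j}=\widetilde u_{j}-P$ in $B_{2R}$ and $\varphi_{j}=0$ elsewhere. Then $\varphi_{j}$ is smooth on $M$, and $\omega_{\varphi_{j}}=dd^{c}\widetilde u_{j}$ in $B_{2R}$. Lemma \ref{thm5.1} gives (i) and the density bounds in \eqref{eqn1.4}.

Take $\zeta\in C_{c}^{\infty}(B_{R})$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_{R/2}$. Put $w_{j}=\zeta w^{j}$, extended by zero, and define $f_{j}$ by \eqref{eqn1.4}.
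Since $L_{u^{\tau_{j}}}w^{j}=0$, the function $f_{j}$ is supported in $\operatorname{supp}\zeta\setminus B_{R/2}$. On $\overline B_{R}\setminus B_{R/2}$, both $u^{\tau_{j}}$ and $w^{j}$ converge with all derivatives. This proves (ii).
Finally, $w_{j}=w^{j}$ on $B_{R/2}$, so Proposition \ref{thm4.3} gives (iii).
\end{proof}

\end{document}
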